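\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[toc,page]{appendix}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\rk}{\mathrm{rk}}

\title{The Expected Intraclass Correlation in Bayesian Nonparametric Rating Models: Exact Value, Optimal Bounds and Optimal Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agreement among teachers, clinicians or reviewers is usually measured by the intraclass correlation coefficient (ICC). When raters have their own error variances, the ICC changes from one pair of raters to another, and its expectation describes the population. In a Dirichlet process mixture model, Mignemi and Manolopoulou bounded this expectation from below by an index $ICC_A$. We compute the expectation exactly. We show that $ICC_A$ is the first term of a strictly increasing sequence of optimal lower bounds, and we give the matching upper bounds. We then close the gap from the data. For two-way designs, including sparse ones with two raters per subject and three subjects per rater, we construct a finite-sample confidence interval for the expected ICC of length $O(N^{-1/2})$, where $N$ is the smaller of the numbers of subjects and raters. This rate is optimal. Among designs of bounded degree in which every subject and rater appears at least twice, it is attainable if and only if the residual degrees of freedom are of order $N$. A posterior contraction rate follows.
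\end{abstract}

\section{Introduction}
Grades, diagnoses and review scores depend on who gives them. The ICC quantifies this dependence as the correlation between two ratings of one subject (Shrout and Fleiss, 1979). In large assessments each subject is seen by few raters, and the raters differ in both severity and precision.

Mignemi and Manolopoulou (2025), henceforth MM, model these differences with Bayesian nonparametric (BNP) priors. In their model every pair of raters has its own ICC. Lacking a closed form for the expected ICC, they propose the index $ICC_A$, in which both error variances are replaced by their mean. Their main theoretical result, Proposition 2, is that $ICC_A$ does not exceed the expected ICC. It does not say how much is lost, or whether the expected ICC can itself be learned in a two-way design. The latter is not obvious: with bounded workloads, no individual error variance can be estimated consistently.

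Several lines of work bear on these questions. Extremal expectations under moment constraints are the subject of the Markov--Krein theory (Karlin and Studden, 1966); see Timpanaro (2021) for applications to the gap in Jensen's inequality. Hall and Yao (2003) estimate effect and error distributions from few replicates in a one-way layout with identically distributed errors. In sparse two-way layouts, Kline, Saggio and S{\o}lvsten (2020) estimate quadratic variance components under heteroscedasticity, and Crippa (2025) estimates an interaction parameter from disjoint four-cycles. Mignemi, Martinkov\'a and Paganin (2026) obtain a closed-form pairwise consensus coefficient in a many-facet Rasch model. To our knowledge, MM's inequality remains the best available result on the expected ICC in their model.

\subsection{Our Contributions}
First, we give the expected ICC in closed form and determine its exact range given the moments of the raters' precision (Propositions \ref{p:exact} and \ref{p:bounds}). The structural moments already defined by MM yield a strictly larger lower bound and an upper bound, and neither can be improved. We also strengthen their inequality when bias and precision are dependent (Proposition \ref{p:dep}). These results apply classical tools.

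Second, and this is the main result, we replace $ICC_A$ by a lower confidence bound whose gap is $O(N^{-1/2})$ (Proposition \ref{p:ci}). No two raters need to share more than one subject, and the laws of true scores and biases need only have four moments. We prove that the rate is optimal and that our condition on the design is necessary among bounded-degree designs (Proposition \ref{p:opt}). Third, we derive a posterior contraction rate (Proposition \ref{p:post}).

\subsection{Outline of the Paper}
Section \ref{s:model} recalls the model. Section \ref{s:icc} contains the population results, Section \ref{s:inf} the confidence bounds and their optimality, and Section \ref{s:post} the posterior result. Section \ref{s:end} discusses limitations. All proofs are in the Appendix.

\section{BNP Rating Model}\label{s:model}
\subsection{General Framework}
There are $I$ subjects and $J$ raters. The design $\mathcal D$ is the bipartite graph with an edge $(i,j)$ whenever rater $j$ scores subject $i$, and we regard it as fixed. The ratings are
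\begin{equation}\label{model}
Y_{ij}=\theta_i+\tau_j+\epsilon_{ij},\qquad (i,j)\in\mathcal D .
\end{equation}
The true scores $\theta_i$ are i.i.d.\ with law $F$. Independently, the pairs $(\tau_j,\sigma_j^2)$ are i.i.d.\ with law $Q$. Given all of these, the $\epsilon_{ij}$ are independent $N(0,\sigma_j^2)$. We write $S>0$ for a generic $\sigma_j^2$, $T=1/S$ for the precision, and
\[
\omega^2=\Var[\theta_i],\quad \phi^2=\Var[\tau_j],\quad \tilde\sigma=\E[S],\quad \beta=\E[T],\quad \psi^2=\Var[T].
\]
We assume that $\omega^2,\phi^2,\tilde\sigma$ are finite and that $\omega^2>0$.

\subsection{Mixture Specification}
In the BNP model of MM, two discrete random measures $G$ and $H$ with Dirichlet process priors determine $F$ and $Q$:
\begin{equation}\label{bnp}
\begin{aligned}
\theta_i&\sim\sum_{n}\pi_{1n}\,N(\mu_n,\omega_n^2),\\
(\tau_j,1/\sigma_j^2)&\sim\sum_k\pi_{2k}\,N(\eta_k,\phi_k^2)\otimes Ga\Big(1+\gamma_k,\frac{1+\gamma_k}{\beta_k}\Big),
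\end{aligned}
\end{equation}
with $\gamma_k,\beta_k>0$. Outside Section \ref{s:post}, all expectations are conditional on $G$ and $H$. Thus the five moments above are MM's $\omega_G^2,\phi_H^2,\tilde\sigma_H,\beta_H,\psi_H^2$.

\section{BNP Intra-class Correlation Coefficient}\label{s:icc}
Put $c=\omega^2+\phi^2$. MM's pairwise index is $ICC_{j,j'}=\omega^2\{(c+\sigma_j^2)(c+\sigma_{j'}^2)\}^{-1/2}$. Its expectation over two independent raters is
\begin{equation}\label{rho}
\rho=\omega^2\Lambda(c)^2,\qquad \Lambda(y)=\E[(y+S)^{-1/2}],
\end{equation}
and their result reads
\[
ICC_A:=\frac{\omega^2}{c+\tilde\sigma}\le\rho .
\]
Their proof works with $\E[\omega^2/(c+S)]$. This quantity is at least $\rho$ by the Cauchy--Schwarz inequality, so our lower bounds for $\rho$ apply to it as well.

\paragraph{Exact value.}
Let $U$ denote Tricomi's confluent hypergeometric function.
\begin{prop}\label{p:exact}
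Under (\ref{bnp}),
\[
\rho=\frac{\omega^2}{c}\left\{\sum_k\pi_{2k}\,\frac{\Gamma(\gamma_k+3/2)}{\Gamma(\gamma_k+1)}\;U\Big(\frac12,-\gamma_k,\frac{1+\gamma_k}{c\,\beta_k}\Big)\right\}^2 .
\]
\end{prop}
One special-function evaluation per cluster therefore replaces the average over all pairs of raters. The loss from using $ICC_A$ can be almost total. With one cluster and $\gamma_1\downarrow0$ we have $ICC_A\to0$, whereas the limit of $\rho$ is arbitrarily close to its ceiling $\omega^2/c$ when $\beta_1$ is large.

\paragraph{Optimal bounds.}
Let $m_r=\E[T^r]$. Let $T_n^-$ be the positive $n$-point random variable with moments $m_{-1},m_0,\dots,m_{2n-2}$, and $T_n^+$ the one with moments $m_0,\dots,m_{2n-1}$. They are given by Gauss quadrature for the measures $t^{-1}\mathbb P(T\in dt)$ and $\mathbb P(T\in dt)$, respectively. Define
\[
\rho_n^\pm=\omega^2\big\{\E[(c+1/T_n^\pm)^{-1/2}]\big\}^2 .
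\]
\begin{prop}\label{p:bounds}
Under (\ref{bnp}), as far as the moments involved are finite:
\begin{enumerate}
\item[(i)] we have
\[
ICC_A=\rho_1^-<\rho_2^-<\dots<\rho<\dots<\rho_2^+<\rho_1^+=\frac{\omega^2}{c+1/\beta},
\]
and for finite mixtures both sequences converge to $\rho$;
\item[(ii)] for $n\ge2$, the values taken by $\rho$ over all models (\ref{bnp}) with the same $\omega^2,\phi^2,m_{-1},\dots,m_{2n-2}$ form exactly the open interval $(\rho_n^-,\rho_{n-1}^+)$.
\end{enumerate}
\end{prop}
The case $n=2$ uses precisely the five structural moments. The atoms of $T_2^-$ are the roots of
\[
t^2-(\beta+\tilde\sigma d)\,t+d,\qquad d=\frac{\psi^2}{\tilde\sigma\beta-1},
\]
weighted to have mean $\beta$. For a single cluster they are $\beta\pm\psi$, with equal weights.

\paragraph{Dependent bias and reliability.}
With several clusters, $\tau_j$ and $\sigma_j^2$ are in general dependent given $H$. The correlation of two ratings given $\sigma_j^2,\sigma_{j'}^2$ then differs from $ICC_{j,j'}$, because $\phi^2$ must be replaced by $v(S)=\Var[\tau_j\mid S]$ in each factor. Its expectation is
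\[
\rho^*=\omega^2\big\{\E[(\omega^2+v(S)+S)^{-1/2}]\big\}^2 .
\]
Conditioning on the biases too gives $\rho^\circ=\omega^2\Lambda(\omega^2)^2$. MM's inequality can be strengthened under these readings as well.
\begin{prop}\label{p:dep}
Under (\ref{bnp}), let $\lambda$ solve $\E[(\lambda-S)_+]=\phi^2$. Then
\[
ICC_A<\omega^2\big\{\E[(\omega^2+\max(S,\lambda))^{-1/2}]\big\}^2\le\rho^*\le\rho^\circ .
\]
Each of the last two inequalities is an equality for some law $Q$ with the same $\phi^2$ and the same distribution of $S$.
\end{prop}
Propositions \ref{p:exact}, \ref{p:bounds}, \ref{p:ci} and \ref{p:post} hold for $\rho^\circ$, with the same proofs, on taking $c=\omega^2$ throughout.

\section{Inference in Two-Way Designs}\label{s:inf}
\subsection{Models and Designs}
We now allow general $F$ and $Q$ in (\ref{model}). We suppose that a bound on the fourth moments is known. Since $\rho$ is scale free, we choose the unit of measurement so that
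\[
\E[(\theta_i-\E\theta_i)^4]\le1,\qquad \E[(\tau_j-\E\tau_j)^4]\le1,\qquad \E[S^2]\le1 .
\]
Call this class $\mathcal M$. Let $L(u)=\E[e^{-uS}]$, and let $\mathcal M_B$ be the subclass in which
\begin{equation}\label{classB}
\omega^2\ge1/B,\qquad L(u)\ge e^{-B\sqrt u}\quad\text{for all }u\ge0 .
\end{equation}
Every BNP model (\ref{bnp}) in $\mathcal M$, with finitely or infinitely many clusters, belongs to some $\mathcal M_B$. For $u\le1$, Jensen's inequality gives $L(u)\ge e^{-u}\ge e^{-\sqrt u}$. For $u\ge1$, take a cluster with weight $\pi>0$ and gamma rate $b$. Its shape exceeds one, so
\[
L(u)\ge e^{-\sqrt u}\,\mathbb P(T\ge\sqrt u)\ge\pi e^{-(1+b)\sqrt u}.
\]

Let $N=\min(I,J)$. Let $\fv(\mathcal D)$ be the feedback vertex number, that is, the least number of subjects and raters whose removal leaves no cycle. Our condition on the design is
\begin{equation}\label{design}
\fv(\mathcal D)\ge\kappa N\qquad\text{for a constant }\kappa>0 .
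\end{equation}
If all degrees are at most $\Delta$, then $\fv\le\rk\le\Delta\,\fv$. Here $\rk$ is the cycle rank: edges minus vertices plus components. It equals the residual degrees of freedom of the additive two-way analysis of variance. Consequently (\ref{design}) holds in the following cases.
\begin{itemize}
\item Each subject has $k\ge2$ raters and each rater has $k'\ge2$ subjects, with $(k,k')\ne(2,2)$. Then $\fv\ge N(1-1/k-1/k')\ge N/6$. Fully crossed designs are included.
\item Each subject has at least two raters, each rater has at least three subjects, and all degrees are at most $\Delta$. Then $\fv\ge N/(2\Delta)$.
\item Disjoint pairs of raters each score their own two subjects. Then $\fv=N/2$.
\end{itemize}

\subsection{Confidence Bounds}
\begin{prop}\label{p:ci}
Assume (\ref{design}) and let $0<\alpha<1$. There are statistics $\underline\rho$ and $\overline\rho$, not depending on $B$, such that:
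\begin{enumerate}
\item[(i)] for every model in $\mathcal M$, $\ \mathbb P(\underline\rho\le\rho\le\overline\rho)\ge1-\alpha$;
\item[(ii)] for every model in $\mathcal M_B$, with probability at least $1-\alpha$,
\[
\underline\rho\le\rho\le\overline\rho\le\underline\rho+C\sqrt{\frac{\log(5/\alpha)}{N}},
\]
where $C$ depends only on $B$ and $\kappa$.
\end{enumerate}
\end{prop}
The population gap $\rho-ICC_A$ is a positive constant in every BNP model, whereas $\rho-\underline\rho$ vanishes at the parametric rate. The construction starts from
\begin{equation}\label{laplace}
\Lambda(y)=\frac2{\sqrt\pi}\int_0^\infty e^{-yt^2}L(t^2)\,dt .
\end{equation}
An alternating sum of ratings around a cycle cancels all true scores and biases, and its characteristic function is a power of $L(t^2)$. Sparse designs may have no short cycles. In that case we use binary trees whose depth grows like $\log t$, and recover $L(t^2)$ as a ratio of four characteristic functions. The ratio is a multiplicative form of the four-point relation for tree metrics (Buneman, 1974); dividing by an estimated characteristic function is familiar from deconvolution (Neumann, 1997). The error at frequency $t$ is at most $N^{-1/2}e^{O(t\log t)}$, which the Gaussian weight in (\ref{laplace}) absorbs.

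\subsection{Optimality}
Let $e_B(\mathcal D)$ be the infimum of those $\delta$ for which some estimator satisfies $\mathbb P(|\hat\rho-\rho|\le\delta)\ge3/4$ throughout $\mathcal M_B$.
\begin{prop}\label{p:opt}
There are absolute constants $B_0,c_0>0$ such that, for $B\ge B_0$:
\begin{enumerate}
\item[(i)] $e_B(\mathcal D)\ge c_0N^{-1/2}$ for every design;
\item[(ii)] along any sequence of designs with $N\to\infty$ and all degrees in $[2,\Delta]$, we have $e_B(\mathcal D)=O(N^{-1/2})$ if and only if $\liminf\fv(\mathcal D)/N>0$.
\end{enumerate}
\end{prop}
For example, take two raters per subject and two subjects per rater. The parametric rate is attainable when the design consists of $2\times2$ panels, and is not attainable when it is one long cycle.

\section{Posterior Inference}\label{s:post}
Let $(F^0,Q^0)$ be the true model, with expected ICC $\rho^0$, and let $KL$ denote the Kullback--Leibler divergence.
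\begin{prop}\label{p:post}
Assume (\ref{design}) and $(F^0,Q^0)\in\mathcal M_B$. Let $\Pi$ be a prior on $\mathcal M$, and let $x\ge1$ satisfy
\begin{equation}\label{mass}
\Pi\{I\,KL(F^0,F)+J\,KL(Q^0,Q)\le x\}\ge e^{-x}.
\end{equation}
There is $C=C(B,\kappa)$ such that, for all $A\ge1$,
\[
\E_0\,\Pi\big(|\rho-\rho^0|>C\sqrt{Ax/N}\;\big|\;Y\big)\le3/A .
\]
\end{prop}
Consider the Dirichlet process priors for (\ref{bnp}) with fixed concentration parameters. Restrict the base measures to compact subsets of the parameter space on which $\gamma>1$; the prior then lives on $\mathcal M$ in a suitable unit. Suppose the truth is a finite mixture and the base densities are bounded below near its atoms. We show in the Appendix that (\ref{mass}) holds with $x=O(\log(I+J))$. The posterior of the quantity in Proposition \ref{p:exact} then contracts at rate $\{\log(I+J)/N\}^{1/2}$.

\section{Concluding Remarks}\label{s:end}
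The expected ICC need not be replaced by a surrogate. It can be evaluated at each iteration of a blocked Gibbs sampler, its range given the structural moments is known exactly, and it can be estimated at the parametric rate with bounded workloads.

Some limitations remain. The constants in Proposition \ref{p:ci} are large, so the interval establishes what is attainable and is not tuned for small studies. Proposition \ref{p:post} does not cover the unbounded base measures and vague hyperpriors used by MM. When bias and precision are dependent, we bracket $\rho^*$ but give no rate for estimating it. Coarsened ratings are not treated.

\begin{appendices}
\section{Proofs}

\paragraph{Proof of Proposition \ref{p:exact}}
\begin{proof}
Let $T\sim Ga(a,b)$ and $z=b/c$. The substitution $y=ct$ gives
\[
\E[(c+1/T)^{-1/2}]=\frac{z^a}{\sqrt c\,\Gamma(a)}\int_0^\infty e^{-zy}y^{a-1/2}(1+y)^{-1/2}dy .
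\]
The integral equals $\Gamma(a+\frac12)U(a+\frac12,a+1,z)$. Kummer's transformation gives $z^aU(a+\frac12,a+1,z)=U(\frac12,1-a,z)$. Set $a=1+\gamma_k$ and $b=a/\beta_k$, sum over the clusters, and use (\ref{rho}).
\end{proof}

\paragraph{Proof of Proposition \ref{p:bounds}}
\begin{proof}
(i) Write
\[
g(t)=(c+1/t)^{-1/2}=\frac1\pi\int_c^\infty\frac{t}{1+at}\,\frac{da}{\sqrt{a-c}} .
\]
Let $P$ be a polynomial of degree $n$ with positive roots, and put
\[
R_a(t)=\frac{P(t)^2}{a(1+at)P(-1/a)^2}.
\]
In each of the two functions
\[
\frac t{1+at}+R_a(t),\qquad \frac t{1+at}-\frac{R_a(t)}{at}
\]
the pole at $-1/a$ cancels. The first is therefore a combination of $1,\dots,t^{2n-1}$, and the second of $t^{-1},\dots,t^{2n-2}$.

Let $P$ vanish at the atoms of $T_n^+$. The first function has the same mean under $T$ and $T_n^+$, while $\E R_a(T)>0=\E R_a(T_n^+)$. Integrating over $a$ gives $\E g(T)<\E g(T_n^+)$. In the same way the second function gives $\E g(T)>\E g(T_n^-)$. We used only the matching moments and the fact that $T$ has more than $n$ support points. Replacing $T$ by $T_{n+1}^\pm$ thus gives strict monotonicity. The end terms follow from $T_1^-=1/\tilde\sigma$ and $T_1^+=\beta$.

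A finite gamma mixture has an exponential moment and is determined by its moments. Hence $T_n^\pm\to T$ in distribution, and $\rho_n^\pm\to\rho$ because $g$ is bounded and continuous on $[0,\infty)$.

(ii) By (i), all values lie in the stated interval. For the converse, let $\Phi(t)=(t^{-1},t,\dots,t^{2n-2},g(t))$. Let $\mathcal K$ be the convex set of the vectors $\E\Phi(T')$, where $T'$ ranges over finite gamma mixtures with shapes above one. Letting the shape grow shows that $\overline{\mathcal K}$ contains every $\Phi(t)$, and so every finite mean of $\Phi$.

The point $\E\Phi(T)$ is interior to $\overline{\mathcal K}$. Otherwise a nontrivial affine function of $\Phi(t)$ would be nonnegative with mean zero. It would vanish identically, since $T$ has a positive density, and this is impossible because $g$ is not rational.

The point $\E\Phi(T_n^-)\in\overline{\mathcal K}$ has the prescribed moments and corresponds to $\rho_n^-$. For the other endpoint, let $P$ be the monic polynomial of degree $n-1$ vanishing at the atoms of $T_{n-1}^+$. This variable matches $m_0,\dots,m_{2n-3}$. It falls short of $m_{-1}$ by $A=\E[P(T)^2/T]/P(0)^2>0$ and of $m_{2n-2}$ by $A'=\E[P(T)^2]>0$. Move mass $\varepsilon A$ to the point $\varepsilon$ and mass $\varepsilon^{2n-2}A'$ to $1/\varepsilon$, and let $\varepsilon\to0$. The limit is a point of $\overline{\mathcal K}$ with the prescribed moments and last coordinate $\E g(T_{n-1}^+)$.

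The half-open segments from the interior point to these two points lie in the interior of $\overline{\mathcal K}$, hence in $\mathcal K$. Giving every cluster the bias law $N(0,\phi^2)$ completes the construction.
\end{proof}

\paragraph{Proof of Proposition \ref{p:dep}}
\begin{proof}
The last inequality follows from $v\ge0$. Put $f(s)=(\omega^2+s)^{-1/2}$ and $v_0=(\lambda-S)_+$. By convexity,
\[
f(S+v)-f(S+v_0)\ge f'(\max(S,\lambda))(v-v_0)\ge f'(\lambda)(v-v_0),
\]
where the second step uses $v-v_0\ge0$ on $\{S>\lambda\}$. Since $f'(\lambda)<0$ and $\E v\le\phi^2=\E v_0$, the right side has nonnegative mean. This is the middle inequality. The first is the strict Jensen inequality for the nonconstant variable $\max(S,\lambda)$, whose mean is $\tilde\sigma+\phi^2$. Equality holds in the middle when $\tau_j\mid S\sim N(0,v_0)$, and on the right when $\tau_j$ is a function of $S$.
\end{proof}

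\paragraph{Patterns in the design.}
Let $K=\lceil4/\kappa\rceil+2$. An \emph{$r$-pattern} is a subgraph of $\mathcal D$ of one of two kinds. The first is a cycle with at most $K(2r+1)$ edges. The second is a tree built as follows. Start from an edge $vv'$, give two children to each of $v$ and $v'$, and continue giving two children to each new vertex until there are $r$ generations. Then replace every edge by a path with at most $K$ edges. The branches at $v$ are numbered $1,2$ and those at $v'$ are numbered $3,4$. Each branch has $2^{r-1}$ leaves. Every $r$-pattern has at most $K2^{r+2}$ vertices.

\begin{lemma}\label{l:pat}
Under (\ref{design}), every maximal family of vertex-disjoint $r$-patterns covers more than $\kappa N/2$ vertices.
\end{lemma}
\begin{proof}
Suppose not, and delete the covered vertices. The remaining graph contains no $r$-pattern and has $\rk\ge\fv\ge\kappa N/2$. For a subgraph $\Gamma$, let $n(\Gamma)$ count its vertices on the side of $\mathcal D$ that has $N$ vertices. Within the remaining graph, choose $\Gamma$ minimal under inclusion subject to
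\[
\rk(\Gamma)\ge\max\{1,\kappa\,n(\Gamma)/2\}.
\]
It is connected, because $\rk$ and $n$ add over components. Its degrees are at least two, because deleting a vertex of smaller degree preserves the rank. If $\rk(\Gamma)=1$, it is a cycle of length $2n(\Gamma)\le4/\kappa$, and hence a pattern.

Otherwise, consider a path, possibly closed, whose interior vertices have degree two in $\Gamma$. Deleting its interior lowers the rank by at most one. By minimality it has fewer than $2/\kappa$ counted interior vertices, and so at most $K$ edges. Suppressing all vertices of degree two gives a multigraph with minimum degree at least three. If this multigraph has a cycle of length at most $2r+1$, we obtain a pattern of the first kind. If not, branching for $r$ generations from any edge never repeats a vertex, and we obtain one of the second kind. Each case is a contradiction.
\end{proof}

\paragraph{Proof of Proposition \ref{p:ci}}
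\begin{proof}
Put $x=\log(5/\alpha)>1$. The letter $C$ denotes constants depending only on $B$ and $\kappa$.

\emph{Step 1: independent copies.} For $l=1,2,\dots$ we treat the frequencies $t\in[l-1,l)$ with $r=2+\lceil\log_2l\rceil$, so that $4l\le2^r<8l$. The type of a cycle is its length. The type of a tree is the list of the lengths of its fewer than $32l$ paths, together with the side of $\mathcal D$ containing $v$. There are at most $e^{Cl}$ types. By Lemma \ref{l:pat}, some type has $n_l\ge Ne^{-Cl}$ vertex-disjoint copies. The ratings on these copies are i.i.d.\ vectors.

\emph{Step 2: contrasts.} Given a flow on a pattern, let $a_{ij}$ be the signed flow from $i$ to $j$, and put $Z=\sum a_{ij}Y_{ij}$. Where the flow is conserved, the effect $\theta_i$ or $\tau_j$ cancels. The characteristic function of $Z$ factorizes over the vertices as follows.
\begin{itemize}
\item A subject at which the flow is conserved contributes $1$.
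\item A rater $j$ at which it is conserved contributes $L(t^2\sum_ia_{ij}^2/2)$.
\item A leaf contributes the characteristic function of $\theta_i$ or of $\tau_j+\epsilon_{ij}$, evaluated at $a_{ij}t$.
\end{itemize}

On a cycle with $k$ raters, use the unit circulation. The modulus $\varphi$ of the characteristic function satisfies
\begin{equation}\label{cyc}
L(t^2)^k=\varphi(t).
\end{equation}

On a tree, send a unit flow from the leaves of branch $p$ to those of branch $q$, with $2^{1-r}$ at each leaf, and call the modulus $\varphi_{pq}$. A leaf contributes the characteristic function of a variable with variance at most $2$, at a point of size $2^{1-r}t\le1/2$. Its squared modulus is at least $1-2(1/2)^2=1/2$. In particular $\varphi_{pq}>0$.

The vertices of branch $p$, excluding $v$ and $v'$, contribute a factor to $\varphi_{pq}$ that depends neither on the other branch nor on the direction of the flow. Each rater on the central path from $v$ to $v'$ contributes $L(t^2)$ to both $\varphi_{13}$ and $\varphi_{24}$. If $v$ is a rater it also contributes $L(t^2)$ to $\varphi_{12}$, and likewise $v'$ to $\varphi_{34}$. Every edge has exactly one rater endpoint, so if the central path has $k\ge1$ edges,
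\begin{equation}\label{four}
L(t^2)^k=\frac{\varphi_{13}(t)\,\varphi_{24}(t)}{\varphi_{12}(t)\,\varphi_{34}(t)} .
\end{equation}

In every contrast, $|a_{ij}|\le1$ and $\sum|a_{ij}|\le K(2r+1)$, because each generation of a branch carries total flow one. Hence $\Var[Z]\le2K(2r+1)$. A tree contrast involves $2^r<8l$ leaves. In $\mathcal M_B$, (\ref{classB}) therefore shows that every modulus in (\ref{cyc}) and (\ref{four}) is at least
\begin{equation}\label{low}
\lambda_l=2^{-4l}\exp\{-BlK(2r+1)\}\ge e^{-Cl\log(2l)} .
\end{equation}

\emph{Step 3: a band for $L$.} For one contrast, let $\hat\varphi$ be the modulus of the empirical characteristic function of its $n_l$ copies. Let $X(t)$ be the difference between the empirical and true characteristic functions of $Z-\E Z$, so that $|\hat\varphi-\varphi|\le|X|$. From $\sup_{[l-1,l]}|X|\le\int_{l-1}^l(|X|+|X'|)$ we get
\[
\E\sup_{[l-1,l]}|X|\le(1+\sqrt{\Var[Z]})/\sqrt{n_l}.
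\]
Changing one copy changes the supremum by at most $2/n_l$. By the bounded differences inequality (McDiarmid, 1989), it exceeds its mean by $y$ with probability at most $e^{-n_ly^2/2}$. Put
\[
\delta_l=\big\{1+\sqrt{2K(2r+1)}+\sqrt{2(x+l)}\big\}/\sqrt{n_l}.
\]
Outside an event of probability at most $4\sum_le^{-x-l}<3e^{-x}$, we have $|\hat\varphi-\varphi|\le\delta_l$ for all contrasts and all $t$.

In (\ref{cyc}) or (\ref{four}), substitute $(\hat\varphi-\delta_l)_+$ in the numerator and $\hat\varphi+\delta_l$ in the denominator. Take the $k$th root and truncate at one to obtain $L_-(t)$. The opposite substitution defines $L_+(t)$, with $1/0=\infty$. On the good event, $L_-(t)\le L(t^2)\le L_+(t)$ for all $t$, for every model in $\mathcal M$.

Now let the model be in $\mathcal M_B$. If $\delta_l\le\lambda_l/4$, the logarithm of the ratio of the two substitutes for each modulus is at most $6\delta_l/\lambda_l$. Thus $L_+-L_-\le24\delta_l/\lambda_l$. This inequality is trivial if $\delta_l>\lambda_l/4$. By (\ref{low}) and Step 1,
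\begin{equation}\label{band}
L_+(t)-L_-(t)\le\sqrt{x/N}\;e^{Cl\log(2l)},\qquad t\in[l-1,l).
\end{equation}

\emph{Step 4: the variance components.} A maximal disjoint family of paths rater--subject--rater meets every cycle, so it has at least $\kappa N/3$ members. For two members $j_1\,i\,j_2$ and $j_3\,i'\,j_4$, the statistic
\[
\tfrac12(Y_{ij_1}-Y_{i'j_3})(Y_{ij_2}-Y_{i'j_4})
\]
has mean $\omega^2$. Its standard deviation is at most $32$, since the centred ratings have $L^4$ norm below $4$. Exchanging the roles of subjects and raters gives a statistic with mean $\phi^2$ and the same bound. Each has at least $\lfloor\kappa N/6\rfloor$ i.i.d.\ copies.

We use the median of means (see Lugosi and Mendelson, 2019). Form $\lceil8x\rceil$ groups of the largest possible common size $m$. By Chebyshev's inequality, each group mean is within $64/\sqrt m$ of its expectation with probability at least $3/4$. By Hoeffding's inequality, so is their median with probability at least $1-e^{-x}$. Intersect the resulting interval with $[0,1]$, and use $[0,1]$ if $m=0$. We obtain intervals $[\underline\omega^2,\overline\omega^2]$ and $[\underline c,\overline c]$ of length at most $C\sqrt{x/N}$ that cover $\omega^2$ and $c$ with probability at least $1-2e^{-x}$.

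\emph{Step 5: the interval.} Define $\Lambda_\pm$ by putting $L_\pm(t)$ in place of $L(t^2)$ in (\ref{laplace}). Set
\[
\underline\rho=\underline\omega^2\,\Lambda_-(\overline c)^2,\qquad \overline\rho=\min\{1,\ \overline\omega^2\,\Lambda_+(\underline c)^2\},
\]
using the trivial bound when an expression is undefined. The good events of Steps 3 and 4 hold together with probability at least $1-5e^{-x}=1-\alpha$. On them, monotonicity gives (i).

For (ii) we may assume that $x/N$ is smaller than a constant depending on $B$ and $\kappa$, since the claim is otherwise trivial. Then $\underline c\ge1/(2B)$ on the good event. The function $\Lambda$ is bounded and Lipschitz on $[1/(2B),\infty)$, with constants depending only on $B$. On that half-line, (\ref{band}) gives
\[
\Lambda_+-\Lambda_-\le\frac2{\sqrt\pi}\sqrt{\frac xN}\sum_{l\ge1}\exp\Big\{-\frac{(l-1)^2}{2B}+Cl\log(2l)\Big\}.
\]
The series converges, and (ii) follows.
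\end{proof}

\paragraph{Proof of Proposition \ref{p:opt}}
\begin{proof}
We use Le Cam's two-point argument. If two models in $\mathcal M_B$ give laws of the data at total variation distance less than $1/2$, then $e_B$ is at least half the difference of their values of $\rho$.

(i) Fix a gamma law for $T$ with $\E[S^2]\le1$. Take independent normal effects with $\omega^2,\phi^2\in[1/4,1/2]$. These models lie in one class $\mathcal M_{B_0}$. Both partial derivatives of $\rho$ are bounded away from zero on this square. Change $\omega^2$ if $N=I$, and $\phi^2$ otherwise, by a small multiple of $N^{-1/2}$. Pinsker's inequality for the $N$ latent effects concerned proves the claim.

(ii) Sufficiency is Proposition \ref{p:ci}. For necessity, pass to a subsequence with $\fv/N\to0$. We show that $\sqrt N\,e_B\to\infty$. Fix an even integer $q\ge2$. Below, $C$, $C_1$, $C_2$ and $c_1$ denote positive absolute constants. Write $d_H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$. We will use the bound
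\begin{equation}\label{hell}
d_H^2(p_0+\varepsilon p_1,\;p_0-\varepsilon p_1)\le2\varepsilon^2\int p_1^2/p_0 .
\end{equation}

\emph{Step 1: two models.} Let $\theta_i$ and $\tau_j$ have a density $f$ proportional to
\[
\Big(\frac{\sin y}{y}\Big)^6+\Big(\frac{\sin(y-1)}{y-1}\Big)^6,
\]
rescaled to have fourth central moment at most one. Let $\tau_j$ be independent of $\sigma_j^2$. The function $f$ is entire and is of exact order $(1+y^2)^{-3}$ on the real line. For some absolute constant $A$,
\begin{equation}\label{entire}
|f(y+\mathrm iz)|\le C_1e^{A|z|}f(y),\qquad y,z\in\mathbb R .
\end{equation}

Let $M=\lceil6(1+16A^2)\rceil$ and $b=864M$. Let $p_S$ be the density of $S$ when $T$ is a mixture of $Ga(3,2b)$, with weight $1/(4b^2)$, and $Ga(8b,2b)$. Then $\E[S^2]<1$, $\E[e^{b/S}]<\infty$, and $p_S(s)\ge c_1s^{-4}$ for $s\ge1$.

We perturb $p_S$ by an orthogonal polynomial, a standard device for mixtures (see Roueff and Ryd\'en, 2005). Let $n=M^2q^4$, let $\mathrm{La}_n$ be the Laguerre polynomial, and set
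\[
h(s)=h_0\,e^{-(s-1)}\mathrm{La}_n(s-1)\,\mathbf 1\{s\ge1\}.
\]
The classical bound $|\mathrm{La}_n(y)|\le e^{y/2}$ for $y\ge0$ gives $|h|\le p_S$ for a small absolute $h_0>0$. The Laplace transform of $h$ is
\begin{equation}\label{D}
D(u)=h_0\,\frac{e^{-u}u^n}{(1+u)^{n+1}},\qquad 0\le D(u)\le h_0\,e^{-u-n/(1+u)} .
\end{equation}
It vanishes to order $n\ge3$ at zero. For $0<\varepsilon\le1/2$, the functions $p_S\pm\varepsilon h$ are therefore densities with the same second moment as $p_S$, and they lie between $p_S/2$ and $2p_S$. They define two models in $\mathcal M_{B_0}$ for an absolute $B_0$, by the argument following (\ref{classB}).

Apply (\ref{laplace}) with $D$ in place of $L$, and keep only $t^2\in[\sqrt n,\sqrt n+1]$. Since $c\le2$, we get $\int(c+s)^{-1/2}h(s)\,ds\ge c_1n^{-3/4}e^{-4\sqrt n}$. The values of $\rho$ in the two models thus differ by at least
\begin{equation}\label{sep}
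c_1\,\varepsilon\,e^{-5Mq^2}.
\end{equation}

\emph{Step 2: most raters lie on long paths.} The number of vertices of degree at least three is at most $\sum_v(\deg v-2)\le2\Delta\,\fv$. At most $\fv$ components are cycles. Hence all but $o(N)$ raters are \emph{good}, meaning that they are the centre of a path of $2q+3$ distinct vertices of degree two. Such a path meets those of at most $2q+2$ other good raters. So the good raters can be divided into $2q+3$ classes, each with vertex-disjoint paths.

We pass from one model to the other by changing the law of $\sigma_j^2$, first for the raters who are not good and then for one class at a time. By (\ref{hell}), the first change costs $d_H^2\le\varepsilon^2o(N)$.

To bound the cost of changing a class, reveal the following: all variances of raters outside the class, all residuals off the paths of the class, and all effects $\theta,\tau$ except those at distances $1,\dots,q$ from a member of the class. The law of this information is unaffected by the change. Given it, the paths are independent. The cost in $d_H^2$ is thus at most the sum of the average costs for single paths.

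\emph{Step 3: one arm of a path.} Let $j$ be a member of the class. After subtracting the revealed effects, each of the two arms at $j$ gives observations
\[
y_0=\xi_1+e_0,\qquad y_a=\xi_a+\xi_{a+1}+e_a\ \ (1\le a<q),\qquad y_q=\xi_q+e_q .
\]
Here the $\xi_a$ are i.i.d.\ with density $f$ and $e_0\sim N(0,\sigma_j^2)$. For $a\ge1$, $e_a\sim N(0,s_a)$ with $s_a$ revealed. The sum $\Sigma=\sum_{a\ge1}s_a$ is twice the sum of $q/2$ independent rater variances. If $\Sigma<36$, the Cauchy--Schwarz inequality shows that the reciprocals of these variances sum to at least $q^2/72$. By Markov's inequality and the choice of $b$,
\begin{equation}\label{bad}
\mathbb P(\Sigma<36)\le C^qe^{-12Mq^2}.
\end{equation}
If this happens on either arm, we bound the cost by $2\varepsilon^2$. Otherwise we reveal an independent normal part of each $e_a$, $a\ge1$, so as to make $\Sigma=36$ on both arms.

The observations on an arm are equivalent to $X=(y_1,\dots,y_q)$, whose law does not involve $\sigma_j^2$, and
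\[
W=\sum_{a=0}^q(-1)^ay_a=e_0+V,\qquad V=\sum_{a=1}^q(-1)^ae_a\sim N(0,36).
\]
The density of $X$ is $\E_e\prod_af(\xi_a)$, where $\xi_a=\sum_{k\ge a}(-1)^{k-a}(y_k-e_k)$. In $\E_e[e^{\mathrm itV}\prod_af(\xi_a)]$, shift the contour of each $e_a$ by $\mathrm i(-1)^as_at$. This replaces $e^{\mathrm itV}$ by $e^{-18t^2}$ and gives each $\xi_a$ an imaginary part of size at most $36|t|$. By (\ref{entire}),
\begin{equation}\label{ccf}
\big|\E[e^{\mathrm itV}\mid X]\big|\le C_1^q\,e^{-18t^2+36Aq|t|}\le C_1^q\,e^{-9t^2}\qquad\text{for }|t|\ge4Aq .
\end{equation}

\emph{Step 4: the cost of one path.} Now let $X$, $W$ and $V$ collect both arms, so that $W,V\in\mathbb R^2$. The conditional density of $W$ given $X$ is $p_0\pm\varepsilon p_1$, where $p_0$ comes from $p_S$, $p_1$ comes from $h$, and $|p_1|\le p_0$. With $u=|t|^2/2$, the Fourier transform of $p_1$ is $D(u)\,\E[e^{\mathrm it\cdot V}\mid X]$.

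If both coordinates of $t$ are smaller than $4Aq$ in absolute value, then $n/(1+u)\ge6Mq^2$ by the choice of $M$. Otherwise (\ref{ccf}) supplies a factor $C_1^qe^{-9u}$, and $n/(1+u)+9(1+u)\ge6\sqrt n=6Mq^2$. By (\ref{D}) and Fourier inversion,
\[
\sup|p_1|\le C^qe^{-6Mq^2}.
\]

Put $R=q^3$. The bound $p_S(s)\ge c_1s^{-4}$ shows that the density of the pair of residuals $e_0$ at a point $z\in\mathbb R^2$ is at least $c_1(1+|z|)^{-8}$. So if $\mathbb P(|V|>R\mid X)\le1/2$, then $p_0(w)\ge c_1R^{-8}$ for $|w|\le2R$. These values of $(X,w)$ contribute at most $CR^{10}\sup p_1^2$ to $\E\int p_1^2/p_0$. Elsewhere we use $p_1^2/p_0\le|p_1|$, which gives a contribution of at most
\[
3\,\mathbb P(|V|>R)+\int|h(s)|\,e^{-R^2/(2s)}\,ds\le Ce^{-R/2}.
\]
Together with (\ref{hell}) and (\ref{bad}), this bounds the average cost of a path by $2\varepsilon^2\mathcal I_q$, where $\mathcal I_q=\exp(-12Mq^2+C_2q)$.

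\emph{Step 5: conclusion.} Take $\varepsilon=\{8(2q+3)\sqrt{J\mathcal I_q}\}^{-1}$, which is at most $1/2$ for large $N$. By the triangle inequality, the two laws of the data satisfy $d_H\le\sqrt2/8+o(1)$. Their total variation distance is therefore eventually below $1/2$. Since $J\le\Delta N$, (\ref{sep}) gives
\[
\liminf\sqrt N\,e_B(\mathcal D)\ge\frac{c_1}{q\sqrt\Delta}\exp(Mq^2-C_2q/2).
\]
Let $q\to\infty$.
\end{proof}

\paragraph{Proof of Proposition \ref{p:post}}
\begin{proof}
We follow the prior mass and testing method of Ghosal, Ghosh and van der Vaart (2000), with the interval of Proposition \ref{p:ci} as the test. Let $p$ be the density of the data and $p^0$ its true density. Let $\Pi_x$ be $\Pi$ conditioned on the set in (\ref{mass}). On that set, data processing gives $KL(p^0,p)\le x$, and so $\E_0[\log(p^0/p)]_+\le x+1\le2x$. By Jensen's and Markov's inequalities, with probability at least $1-1/A$,
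\[
\int\frac p{p^0}\,d\Pi\ge e^{-x}\exp\Big\{-\int\log\frac{p^0}p\,d\Pi_x\Big\}\ge e^{-(1+2A)x}.
\]
Take $\alpha=e^{-(1+3A)x}$. Fubini's theorem and Proposition \ref{p:ci}(i) give
\[
\E_0\int\mathbf 1\{\rho\notin[\underline\rho,\overline\rho]\}\,\frac p{p^0}\,d\Pi\le\alpha .
\]
The expected posterior mass outside the interval is thus at most $1/A+e^{-Ax}$. By Proposition \ref{p:ci}(ii), except with probability $\alpha$, the interval contains $\rho^0$ and has length at most $C\sqrt{Ax/N}$. The total error is at most $1/A+2e^{-A}\le3/A$.

It remains to verify (\ref{mass}) for a finite true mixture. Put $\zeta=1/(I+J)$. In each stick-breaking construction, require the first atoms to lie within $\zeta$ of the true atoms, and their weights to be at least $1-\zeta$ times the true weights. It suffices to confine finitely many independent atoms and beta variables to boxes with sides of order $\zeta$. The prior probability is therefore at least a fixed power of $\zeta$. On this event, the log-sum inequality and the smoothness of the normal and gamma kernels bound both divergences by $O(\zeta)$. Hence (\ref{mass}) holds with $x=O(\log(I+J))$.
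\end{proof}
\end{appendices}

\section*{References}
\begin{description}
\item Buneman, P. (1974). A note on the metric properties of trees. \emph{Journal of Combinatorial Theory B}, 17, 48--50.
\item Crippa, F. (2025). Complementarities in sparse two-sided interaction models. arXiv:2510.22884.
\item Ghosal, S., Ghosh, J. K., and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Annals of Statistics}, 28, 500--531.
\item Hall, P., and Yao, Q. (2003). Inference in components of variance models with low replication. \emph{Annals of Statistics}, 31, 414--441.
\item Karlin, S., and Studden, W. J. (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.
\item Kline, P., Saggio, R., and S{\o}lvsten, M. (2020). Leave-out estimation of variance components. \emph{Econometrica}, 88, 1859--1898.
\item Lugosi, G., and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: A survey. \emph{Foundations of Computational Mathematics}, 19, 1145--1190.
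\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.
\item Mignemi, G., and Manolopoulou, I. (2025). Bayesian nonparametric models for multiple raters: A general statistical framework. \emph{Psychometrika}. We refer to the version arXiv:2410.21498.
\item Mignemi, G., Martinkov\'a, P., and Paganin, S. (2026). Dynamic extended generalized many-facet Rasch model: A unified approach to rater-mediated assessment. arXiv:2610.14199.
\item Neumann, M. H. (1997). On the effect of estimating the error density in nonparametric deconvolution. \emph{Journal of Nonparametric Statistics}, 7, 307--330.
\item Roueff, F., and Ryd\'en, T. (2005). Nonparametric estimation of mixing densities for discrete distributions. \emph{Annals of Statistics}, 33, 2066--2108.
\item Shrout, P. E., and Fleiss, J. L. (1979). Intraclass correlations: Uses in assessing rater reliability. \emph{Psychological Bulletin}, 86, 420--428.
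\item Timpanaro, A. M. (2021). A convex analysis approach to tight expectation inequalities. arXiv:2102.12352.
\end{description}

\end{document}
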